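\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\allowdisplaybreaks[3]

\title[Dvoretzky covering in zero entropy]{Dvoretzky covering, zero entropy and Furstenberg's skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Independent random cubes of volumes $c/n$ cover a torus infinitely
  often when $c>1$. We prove that the orbits of some parabolic
  dynamical systems do the same. Let
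  \[
  T(x_1,\ldots,x_d)=(x_1+\alpha,\ x_2+x_1,\ \ldots,\ x_d+x_{d-1})
  \]
  act on $\mathbb{T}^d$. If $d$ is large, then for every irrational
  $\alpha$ and almost every $x$, every point of the torus lies in
  infinitely many of the cubes with centres $T^n(x)$ and volumes
  $(1+d^{-1/7})/n$. We also estimate the Hausdorff dimension of the set
  of points that are covered with less than the expected frequency.

  The map $T$ has zero entropy and is not weakly mixing. In place of
  decay of correlations, the proof uses a potential on a space of
  lines, and a form of regularity of families of strips which survives
  repeated magnification.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a metric space to itself and let $r_n\searrow 0$.
The points that the orbit of $x$ approximates with speed $r_n$ form the
set
\[
E(x,r_n)=\limsup_n B(T^n(x),r_n).
\]
The guiding idea in the study of these sets is that, for typical $x$,
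they should look like limsup-sets of balls with independent random
centres. For the Hausdorff dimension, this was confirmed for the
doubling map by Fan, Schmeling and Troubetzkoy \cite{fst} and for
expanding Markov maps by Liao and Seuret \cite{liaoseuret}. Persson
\cite{persson} used potentials and energies to treat interval maps with
summable decay of correlations, and Daviaud \cite{daviaud} has studied
more general mixing systems. In all of these papers, it is mixing that
makes the orbit behave randomly.

The most delicate question about a limsup-set is whether it is the
whole space. For random arcs on the circle, this question is due to
Dvoretzky \cite{dvoretzky}. Arcs of lengths $c/n$ cover the circle if
$c>1$, by Kahane, and they do not if $c<1$, by Billard; see
\cite{kahane}. Shepp \cite{shepp} found the exact condition. On
$\mathbb{T}^d$, cubes of volumes $c/n$ have the same critical value
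$c=1$, and for $c<1$ the uncovered set has dimension $d(1-c)$; see El
H\'elou \cite{elhelou}. Fan \cite{fan}, and Barral and Fan
\cite{barralfan}, determined how often the points of the circle are
covered. Anttila and Myllyoja \cite{anttilamyllyoja} have recently
treated general distributions on the line.

Much less is known about covering by orbits. For the doubling map, arcs
of lengths $n^{-1+\varepsilon}$ cover \cite{fst}. Hauke, Shubin,
Stefanescu and Zafeiropoulos \cite{hssz} proved that if $q_n$ is
lacunary, then for almost every $x$ the arcs with centres $q_nx$ and
lengths $C/n$ cover, where $C$ is a large constant. Sharp results on the
largest gaps of such sequences are due to Peres and Yang
\cite{peresyang}. These results rely on exponential growth. At the other
extreme, irrational rotations of the circle cover with arcs of lengths
$C/n$, by classical theorems of Chebyshev and Minkowski, which rely on
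the lattice structure of the orbits. Between the two lie the sequences
of polynomial growth, for which the covering problem was raised in
\cite[Problem~1]{hssz}, and the parabolic systems that generate them.
Shrinking target theorems for parabolic systems, such as those of Kelmer
and Yu \cite{kelmeryu}, concern one target at a time.

The obstacle is easy to describe. A variance estimate shows at best that
a ball of volume $v$ is missed during $N$ steps with probability at most
$1/(Nv)$. There are $1/v$ balls to consider, so nothing is obtained when
$v<N^{-1/2}$. At the volume $c/N$, one needs the probability of missing
to be smaller than $1/N$, although the expected number of hits is only
$c\log N$. This is a large deviation estimate of Poisson strength.

In this paper we prove such an estimate for Furstenberg's unipotent skew
products on tori of large dimension (Lemma~\ref{lem:main}). It follows
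that typical orbits cover the whole torus with cubes of volumes $c/n$,
with a constant $c$ that tends to the random threshold $1$ as the
dimension grows (Theorem~\ref{the:cover}). No Diophantine condition is
needed. We also obtain, as upper bounds and up to the same small error,
the dimension formulae of the random case
(Theorem~\ref{the:dimension}). To our knowledge, not even the exponent
in Theorem~\ref{the:cover} was known before for these systems. What we
do not prove is stated in Remark~\ref{rem:limits}.

The proof treats the coordinates one at a time. For all but the last
coordinate there are many candidate times $n$, and we select among them
using digits of $x$ that the earlier coordinates do not see. For the
last coordinate, each remaining time defines a family of thin parallel
strips in the $(x_1,x_2)$-plane, and we must show that these strips
occupy their fair share of very small squares. This is done by
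magnifying the picture repeatedly while keeping a potential under
control (Lemma~\ref{lem:zoom}). The variance estimate in that step is a
form of the high--low method of Guth, Solomon and Wang \cite{gsw}, which
Cohen, Pohoata and Zakharov \cite{cpz} used to get lower bounds for
incidences, and the estimates of overlaps of strips go back to C\'ordoba
\cite{cordoba}. The way we pay for failures of regularity is inspired by
the use of height functions in homogeneous dynamics, as in \cite{kklm}.

The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:further} contains notation, the lemmata on strips are
proved in Section~\ref{sec:strips}, and the main estimate in
Section~\ref{sec:mainproof}. The theorems are deduced in
Section~\ref{sec:theorems}.

\section{Definitions and main results} \label{sec:results}

\subsection{Covering by orbits}

Let $\alpha$ be irrational, and define $T\colon\mathbb{T}^d\to
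\mathbb{T}^d$ by
\[
T(x_1,\ldots,x_d)=(x_1+\alpha,\ x_2+x_1,\ \ldots,\ x_d+x_{d-1}).
\]
Furstenberg \cite{furstenberg} proved that Lebesgue measure is the only
invariant probability measure. We write $\lVert\cdot\rVert$ for the
distance to the nearest integer and use the maximum metric, so that
balls are cubes. For $c>0$, put
\[
r_n(c)=\frac12\Bigl(\frac cn\Bigr)^{1/d}.
\]
A ball of radius $r_n(c)$ has volume $c/n$ when $n\geq c$.

\begin{theorem} \label{the:cover}
  There is a number $d_0$ such that if $d\geq d_0$, $\alpha$ is
  irrational and $c\geq 1+d^{-1/7}$, then
  \[
  E(x,r_n(c))=\mathbb{T}^d
  \]
  for almost every $x\in\mathbb{T}^d$.
\end{theorem}

This is a special case of a theorem on the covering numbers
\[
\mathscr{N}_c(x,y,N)=\#\{\,1\leq n\leq N: T^n(x)\in B(y,r_n(c))\,\}.
\]
For $0\leq\beta<c$, let
\[
F_{c,\beta}(x)=\Bigl\{\,y:\limsup_{N\to\infty}
\frac{\mathscr{N}_c(x,y,N)}{\log N}\leq\beta\,\Bigr\},\qquad
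\Phi_c(\beta)=c-\beta+\beta\log\frac\beta c,
\]
where $\Phi_c(0)=c$. The function $\Phi_c$ is the rate function of the
Poisson distribution.

\begin{theorem} \label{the:dimension}
  For every $c_0\geq1$ there is a number $d_0$ with the following
  property. Suppose that $d\geq d_0$, that $\alpha$ is irrational and
  that $0\leq\beta<c\leq c_0$. Then, for almost every $x$, the set
  $F_{c,\beta}(x)$ is empty if $\Phi_c(\beta)\geq1+d^{-1/7}$, and
  otherwise
  \[
  \dimh F_{c,\beta}(x)\leq d\,\bigl(1-\Phi_c(\beta)+d^{-1/7}\bigr).
  \]
\end{theorem}

The complement of $E(x,r_n(c))$ is contained in $F_{c,0}(x)$. For
$c\leq1$ its dimension is therefore at most $d(1-c+d^{-1/7})$, which
should be compared with the value $d(1-c)$ for independent centres. For
independent arcs on the circle, the points covered with frequency
$\beta$ form a set of dimension $1-\Phi_c(\beta)$
\cite{fan,barralfan}.

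\subsection{Consecutive values of polynomials}

Theorem~\ref{the:cover} gives an analogue for polynomials of the
theorems of Chebyshev and Minkowski.

\begin{corollary} \label{cor:polynomial}
  Let $d\geq d_0$ and let $a_d$ be irrational. For almost all
  $(a_1,\ldots,a_{d-1})$, the polynomial $P(n)=a_dn^d+\cdots+a_1n$ has
  the property that for all real $y_0,\ldots,y_{d-1}$,
  \[
  \max_{0\leq i<d}\lVert P(n+i)-y_i\rVert<2^dn^{-1/d}
  \]
  holds for infinitely many $n\in\mathbb{N}$.
\end{corollary}

\begin{remark} \label{rem:limits}
  The exponent $1/d$ is optimal, by the Borel--Cantelli lemma. We
  expect that covering fails for $c<1$, as it does for independent
  centres, but we do not prove this, and we prove no lower bound on the
  dimension in Theorem~\ref{the:dimension}. The number $d_0$ is
  effective but very large. Our method says nothing about $d=2$, or
  about covering by the one-parameter sequences $n^kx$ asked about in
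  \cite{hssz}.
\end{remark}

\subsection{The main estimate}

The theorems follow from the next lemma. For independent centres, the
integral of $\zeta^{\mathscr{N}_c}$ would be $N^{-c(1-\zeta)+o(1)}$.

\begin{lemma} \label{lem:main}
  For every $c_0\geq1$ there is a number $d_0$ such that if $d\geq
  d_0$, $\alpha$ is irrational and $0<c\leq c_0$, then there are numbers
  $N_k\to\infty$ and Borel sets $\mathscr{U}_k\subset\mathbb{T}^d$,
  with $\Leb(\mathscr{U}_k)\to1$, such that
  \[
  \int_{\mathscr{U}_k}\zeta^{\mathscr{N}_c(x,y,N_k)}\,\mathrm{d}x
  \leq N_k^{-c(1-\zeta)+\frac12d^{-1/7}}
  \]
  for all $k$, all $y\in\mathbb{T}^d$ and all $\zeta\in(0,1)$.
\end{lemma}

\subsection{Strips, potentials and good squares} \label{sec:good}

We now describe the geometric tool. In the plane, $|\cdot|$ is the
maximum norm. A \emph{line} is a point $p=(u,w)\in[1,3)\times
\mathbb{R}$. We call $u$ its slope, and associate to it the function
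\[
\ell_p(z)=w+a+ub,\qquad z=(a,b)\in\mathbb{R}^2.
\]
An \emph{arrangement} is a triple $(X,\nu,M)$. Here $X$ is a measure on
a locally finite set of lines which gives each line $p$ a weight
$\omega_p\in(0,1]$, the number $M$ is a power of two, and $\nu$ is a
measure on $[1,3)$ with density at most $M$. One should think of $X$ as
an approximation of $\nu\times\Leb$.

A dyadic square of side $\rho$ is said to have \emph{size} $m=M\rho$. We
only consider sizes $8,8^2,8^3,\ldots$ Let $\Omega=[1,3)\times[-5,5)$.
For $z\in\mathbb{R}^2$, let $X_{z,\rho}$ be the restriction to $\Omega$
of the image of $X$ under
\[
p=(u,w)\mapsto(u,\ell_p(z)/\rho).
\]
We compare this measure with the restriction $\Lambda$ of
$\rho\,\nu\times\Leb$ to $\Omega$, which has density at most $m$. Put
$r=m^{-1/3}$. The dyadic squares of side $r$ in $\Omega$ are called
\emph{cells}. For a measure $0\leq Y\leq X_{z,\rho}$, we define a
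potential, an energy and a deficit by
\begin{gather*}
  U_Y(p)=\sum_{\substack{p'\neq p\\|u-u'|\leq r}}
  \frac{Y(p')}{|p-p'|^{3/2}},\qquad I(Y)=\int U_Y\,\mathrm{d}Y,\\
  D(Y)=\sum_{\text{cells }\Gamma}(\Lambda(\Gamma)-Y(\Gamma))_+ .
\end{gather*}

\begin{definition}
  A dyadic square $Q$ of side $\rho$ and size $m$ is \emph{good} if
  there are $z\in Q$ and $0\leq Y\leq X_{z,\rho}$ such that
  \[
  D(Y)+m^{-11/12}I(Y)\leq m^{23/24}.
  \]
\end{definition}

The first of the following lemmata says that goodness is inherited by
most subsquares. The second says that in a good square, strips cover
what they should.

\begin{lemma} \label{lem:zoom}
  There is an absolute constant $C$ such that if $Q$ is a good square of
  size $m=(m')^4$, then the proportion of its dyadic subsquares of size
  $m'$ that are not good is at most $C(m')^{-1/24}$.
\end{lemma}

\begin{lemma} \label{lem:strips}
  Suppose that all slopes and the support of $\nu$ lie in an interval of
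  length $\eta\leq2$, and that $0<\delta M\leq A$. If $Q$ is a good
  square of size $m$, then the strips
  $\{\,z:|\ell_p(z)|<\omega_p\delta/2\,\}$ cover a proportion of $Q$
  which is at least
  \[
  \delta\,\nu([1,3))-C_A(\eta^2+m^{-1/24}),
  \]
  where $C_A$ depends only on $A$.
\end{lemma}

\section{Further definitions} \label{sec:further}

This section contains the notation for the proof of
Lemma~\ref{lem:main}. We identify $\mathbb{T}^d$ with $[0,1)^d$ and put
$x_0=\alpha$. Then the $j$th coordinate of $T^n(x)$ is, modulo one,
\[
P_j(n)=\sum_{k=0}^j\binom{n}{j-k}x_k .
\]

\subsection{Windows}

We assume that $d$ is large in terms of $c_0$ and put $K=\lfloor
d^{1/3}\rfloor$. Let $q$ be the denominator of a convergent of $\alpha$,
and let
\[
t_1=\lceil2\log q\rceil,\qquad t_2=\lfloor\sqrt K\rfloor\,t_1 .
\]
The letter $C$ denotes constants that depend only on $c_0$. The symbols
$O$, $o$ and $\asymp$ refer to $q\to\infty$. They may depend on $d$,
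$c$, $c_0$ and $\alpha$, but are uniform in $x$, $y$ and the window
defined below. We always assume that $q$ is large.

For each integer $i$ with $Kt_1\leq i<Kt_2$, define the \emph{window}
$W_i$ and the number $\sigma_i$ by
\[
W_i=\mathbb{Z}\cap\bigl[e^{i/K},e^{(i+1)/K-1/K^2}\bigr),\qquad
\sigma_i=\bigl(ce^{-(i+1)/K}\bigr)^{1/d}.
\]
If $n\in W_i$ and $\lVert P_j(n)-y_j\rVert<\sigma_i/2$ for all $j\leq
d$, then $T^n(x)\in B(y,r_n(c))$. The $K$ windows with $\lfloor
i/K\rfloor=t$ form \emph{block} $t$. When a window is fixed we drop the
index $i$, let $t$ be its block, and write $N=e^t$ and
$s_j=\sigma^j\#W$. Then
\begin{equation} \label{eq:sj}
  \sigma^d\leq\frac cN,\qquad s_j\asymp N^{1-j/d},\qquad
  s_d\geq\frac cK-\frac C{K^2}.
\end{equation}

\subsection{Slopes and columns}

We write
\[
P_d(n)=b_n(x_2+v_nx_1)+\gamma_n,\qquad b_n=\binom n{d-2},\quad
v_n=\frac{n-d+2}{d-1},
\]
where $\gamma_n$ does not depend on $x_1$ or $x_2$. Let $V$ and $G$ be
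the largest powers of two not exceeding $v_{\min W}$ and $b_{\min W}$
respectively, and put
\[
u_n=\frac{v_n}V,\qquad\omega_n=\frac G{b_n},\qquad n\in W.
\]
The slopes $u_n$ lie in a subinterval of $[1,3)$ of length at most
$C/K$, and we have $\omega_n\leq1$ and $\omega_n\asymp1$.

Let $m_0$ be the power of $8$ in $[K^{48},8K^{48})$ and put
$m_k=m_0^{4^k}$. The \emph{top size} $\overline m$ of the window is the
largest $m_k$ which is at most $N^{1/(4d)}$. Hence
\begin{equation} \label{eq:top}
  N^{1/(16d)}<\overline m\leq N^{1/(4d)}.
\end{equation}
A \emph{column} is the set of $n\in W$ for which $u_n$ belongs to a
given dyadic interval of length $1/\overline m$. There are at most
$2\overline m$ columns, and each is an interval of at most
$4N/\overline m$ integers.

\subsection{Candidate times}

For $j\geq4K$, let $\Delta_{t,j,k}$ be the largest power of two not
exceeding $N^{-(j-k)-5/(4d)}$. Let $\mathscr{F}_{t,j}$ be the
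$\sigma$-algebra generated by the coordinates $x_k$ with $k>2K$ and, for
each $1\leq k\leq2K$, by the dyadic interval of length $\Delta_{t,j,k}$
that contains $x_k$. Its atoms are boxes of dimension $2K$. If $n$
belongs to block $t$, then on each atom of $\mathscr{F}_{t,j}$,
\begin{equation} \label{eq:variation}
  P_{j'}(n)\text{ varies by }O\bigl(N^{-(j-j')-5/(4d)}\bigr),\qquad
  j'\leq\min\{j,d\}.
\end{equation}
In particular, the variation is less than $\sigma/(2t)$.

Fix $y$ and put $L=N^{3/(2d)}$. For $4K\leq j\leq d-1$, we say that
$S\subset W$ is \emph{$j$-admissible} at $x$ if
\begin{enumerate}
\item distinct elements of $S$ differ by more than $L$,
\item $\#(S\cap J)\leq\sigma^j\#J$ for every column $J$,
\item for all $n\in S$ and $j'\leq j$, the inequality $\lVert
  P_{j'}(n)-y_{j'}\rVert<\sigma/2$ holds on the closure of the atom of
  $\mathscr{F}_{t,j}$ that contains $x$.
\end{enumerate}
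Let $S_j=S_{i,j}(x)$ be the lexicographically first among the largest
$j$-admissible sets. It is $\mathscr{F}_{t,j}$-measurable and
$\#S_j\leq s_j$.

\subsection{The arrangement of a window} \label{sec:arrangement}

Let $X$ consist of the lines
\[
p=\bigl(u_n,\ \omega_n(\gamma_n-y_d-l)\bigr),\qquad n\in S_{d-1},\
l\in\mathbb{Z},
\]
with weights $\omega_n$. With $z(x)=(Gx_2,GVx_1)$, we have
\begin{equation} \label{eq:lines}
  \ell_p(z(x))=\omega_n\bigl(P_d(n)-y_d-l\bigr).
\end{equation}
Let $\nu$ be the measure which, for each column $J$, spreads the mass
$\#(S_{d-1}\cap J)$ uniformly on the corresponding dyadic interval. Its
density is at most $4N\sigma^{d-1}\leq4c_0/\sigma$. We let $M$ be the
power of two in $[4c_0/\sigma,8c_0/\sigma)$.

By a square of the window, we mean a dyadic square in the $z$-plane, or
the corresponding dyadic rectangle in the $(x_1,x_2)$-plane. Squares of
size $\overline m$ are called \emph{top squares}. Their sides in the
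directions $x_1$ and $x_2$ are $O(N^{-(d-1)})$ and $O(N^{-(d-2)})$.
Hence, when $x_3,\ldots,x_d$ are fixed, the set $S_{d-1}$ and the
arrangement $(X,\nu,M)$ are constant on each top square.

\section{Proofs of the lemmata on strips} \label{sec:strips}

In this section, $C$ denotes absolute constants.

Let $Q$ be a good square of size $m$, with $z$ and $Y$ as in the
definition. Remove from $Y$ the atoms at which $U_Y>m^{11/12}$. They
have total mass at most $m^{-11/12}I(Y)$. Then scale $Y$ down in every
cell where its mass exceeds that of $\Lambda$. We still call the
resulting measure $Y$. It satisfies $U_Y\leq m^{11/12}$ at its atoms.
Moreover, there is a measure $0\leq Z\leq\Lambda$, which is a multiple
of $\Lambda$ on each cell, such that
\begin{equation} \label{eq:fill}
  (Y+Z)(\Gamma)=\Lambda(\Gamma)\text{ for all cells }\Gamma,\qquad
  Z(\Omega)\leq m^{23/24}.
\end{equation}
For every atom $p$ of $Y$ and every $R>0$, we have
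\begin{align}
  \sum_{0<|p-p'|\leq R}\frac{Y(p')}{|p-p'|}&\leq m^{3/4}+CmR,
  \label{eq:potone}\\
  \sum_{p'\neq p,\ |u-u'|\leq R}\frac{Y(p')}{|p-p'|^{3/2}}&\leq
  m^{11/12}+CmR^{1/2}. \label{eq:pottwo}
\end{align}
Indeed, the terms with $|p-p'|\leq r$ are estimated using $U_Y(p)$.
Since $Y(\Gamma)\leq mr^2$ for all cells, the other terms can be
compared with an integral with respect to $m$ times Lebesgue measure.

In both proofs below, $z'$ is a uniformly distributed point of $Q$, and
$(a,b)=(z'-z)/\rho$. Thus $(a,b)$ is uniform in a unit square contained
in $[-1,1]^2$. For two points $p,p'\in\Omega$ we write $p-p'=(s,v)$.

\begin{proof}[Proof of Lemma~\ref{lem:zoom}]
  Put $\tau=m'/m=(m')^{-3}$ and $r'=(m')^{-1/3}$. Let $Y'$ and $Z'$ be
  the restrictions to $\Omega$ of the images of $Y$ and $Z$ under
  \begin{equation} \label{eq:zoom}
    (u,w)\mapsto\bigl(u,(w+a+ub)/\tau\bigr).
  \end{equation}
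  Then $Y'\leq X_{z',\tau\rho}$. We shall prove that, with deficit and
  energy taken with respect to the size $m'$,
  \begin{equation} \label{eq:twoestimates}
    \E I(Y')\leq C(m')^{11/6},\qquad\E D(Y')\leq C(m')^{5/6}.
  \end{equation}
  It then follows by Markov's inequality that the subsquare containing
  $z'$ is good, except with probability at most $C(m')^{-1/24}$.

  We start with the energy. For fixed $b$, the image of a given point
  lies in $\Omega$ with probability at most $10\tau$. Also,
  \[
  \int_{-1}^1\max\Bigl\{|s|,\frac{|v+bs|}\tau\Bigr\}^{-3/2}\,\mathrm{d}b
  \leq C\tau|p-p'|^{-3/2}.
  \]
  If $|v|\leq2|s|$, this is seen by taking $(v+bs)/\tau$ as a new
  variable, and otherwise it holds since $|v+bs|\geq|v|/2$. By
  \eqref{eq:pottwo},
  \[
  \E I(Y')\leq C\tau^2m\bigl(m^{11/12}+m(r')^{1/2}\bigr)\leq
  C(m')^{11/6}.
  \]

  We now consider the deficit. The preimage under \eqref{eq:zoom} of a
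  cell of side $r'$ is a parallelogram
  \[
  \Pi=\{\,(u,w):u\in J,\ w+a+ub\in H\,\}\subset\Omega,
  \]
  where $J$ and $H$ are intervals of lengths $r'$ and $h=\tau
  r'=(m')^{-10/3}$. Note that $h\leq r$. The number
  $\Lambda(\Pi)=\rho\nu(J)h$ is exactly the mass which the cell should
  have. Let $\xi=Y+Z-\Lambda$, restricted to $J\times\mathbb{R}$. This
  signed measure gives mass zero to every cell of side $r$. It satisfies
  $|\xi|\leq Y+\Lambda$, and its total variation is at most $Cmr'$.

  Let $\phi(b)=\min\{1,(2-|b|)_+\}$. Integrating over all $a\in
  \mathbb{R}$, and over $b$ with the weight $\phi$, we get
  \begin{gather*}
    \E\xi(\Pi)^2\leq\iint\kappa(p-p')\,\mathrm{d}\xi(p)\,
    \mathrm{d}\xi(p'),\\
    \kappa(s,v)=\int\phi(b)(h-|v+bs|)_+\,\mathrm{d}b .
  \end{gather*}
  The kernel is at most $4h$ and vanishes unless $|v|\leq2|s|+h$. For
  $s\neq0$,
  \[
  \kappa(s,v)=\frac1{|s|}\int\phi\Bigl(\frac{w-v}s\Bigr)(h-|w|)_+\,
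  \mathrm{d}w .
  \]
  Hence $\kappa(s,v)\leq Ch^2/|(s,v)|$, and $|\nabla\kappa(s,v)|\leq
  Ch^2/|(s,v)|^2$ almost everywhere in the region $|(s,v)|\geq4h$.

  We split the double integral according to the cells $\Gamma\ni p$ and
  $\Gamma'\ni p'$. If $\dist(\Gamma,\Gamma')\geq4r$, then
  $\xi(\Gamma)=0$ implies that
  \[
  \biggl|\int_\Gamma\kappa(p-p')\,\mathrm{d}\xi(p)\biggr|\leq
  Cmr^2\frac{h^2r}{\dist(\Gamma,\Gamma')^2},
  \]
  and the sum of this over $\Gamma$ is at most $Ch^2mr\log(1/r)$. For
  the remaining pairs of cells we have $|p-p'|\leq6r$, and we replace
  $\xi$ by $Y+\Lambda$. Per unit of mass, the diagonal contributes at
  most $4h$, since atoms have mass at most one. The other pairs of atoms
  contribute at most $Ch^2(m^{3/4}+mr)$, by \eqref{eq:potone}. The terms
  involving $\Lambda$ contribute at most $Ch^2mr$, as is seen by
  integrating with respect to $\Lambda$ first. Altogether,
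  \[
  \E\xi(\Pi)^2\leq Cmr'\bigl(h+h^2m^{3/4}+h^2mr\log(1/r)\bigr)\leq
  Cmr'h=C(m')^{1/3}.
  \]
  There are $20(m')^{2/3}$ cells of side $r'$, and $\E Z'(\Omega)\leq
  10\tau m^{23/24}=10(m')^{5/6}$. Since $D(Y')$ is at most $Z'(\Omega)$
  plus the sum of the numbers $|\xi(\Pi)|$, this proves
  \eqref{eq:twoestimates}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strips}]
  Put $h=\delta/\rho\leq A/m$. For an atom $p=(u,w)$ of $Y$, let
  $\omega_p$ be the weight of the corresponding line, and let $A_p$ be
  the event $|w+a+ub|<\omega_ph/2$, that $z'$ lies in its strip. Since
  $\theta_p=Y(p)/\omega_p\leq1$,
  \begin{equation} \label{eq:bonferroni}
    \Prob\Bigl(\bigcup_pA_p\Bigr)\geq\sum_p\theta_p\Prob(A_p)-
    \sum_{p\neq p'}\theta_p\theta_{p'}\Prob(A_p\cap A_{p'}).
  \end{equation}

  Let $g(u,\cdot)$ be the density of $-(a+ub)$. As $1\leq u<3$, the
  function $g$ is bounded by $1$, is Lipschitz with an absolute
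  constant, and vanishes for $|w|>4$. By \eqref{eq:fill}, the first sum
  in \eqref{eq:bonferroni} is at least
  \begin{align*}
    h\int(g-Ch)\,\mathrm{d}Y&\geq h\Bigl(\int g\,\mathrm{d}\Lambda-
    m^{23/24}-Cmr-Cmh\Bigr)\\
    &\geq\delta\,\nu([1,3))-C_Am^{-1/24}.
  \end{align*}

  Suppose that $\omega_p\leq\omega_{p'}$. If both $A_p$ and $A_{p'}$
  occur, then $|v+bs|<\omega_{p'}h$. This forces $|p-p'|\leq\eta+h$, and
  it confines $b$ to a set of measure at most $C\omega_{p'}h/|p-p'|$.
  (Consider again the cases $|v|\leq2|s|$ and $|v|>2|s|$.) For each $b$,
  the variable $a$ is confined to an interval of length $\omega_ph$.
  Since $Y(\Omega)\leq10m\eta$, it follows from \eqref{eq:potone} that
  the second sum is at most
  \[
  Ch^2m\eta\bigl(m^{3/4}+m(\eta+h)\bigr)\leq C_A(\eta^2+m^{-1/4}).
  \qedhere
  \]
\end{proof}

\section{Proof of Lemma~\ref{lem:main}} \label{sec:mainproof}

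We say that a window is \emph{sound} at $x$ if
$\#S_{d-1}\geq(1-1/K)s_{d-1}$ and the top square containing $z(x)$ is
good. We first prove that, with very large probability, most windows are
sound. Then we show that every sound window gives a new chance to hit
the target.

\subsection{The first $\boldsymbol{4K}$ coordinates}

\begin{lemma} \label{lem:base}
  There is a Borel set $\mathscr{U}$, depending on $q$ but not on $y$,
  such that $\Leb(\mathscr{U})=1-o(1)$ and
  $\#S_{4K}\geq(1-o(1))s_{4K}$ for all $x\in\mathscr{U}$, all $y$ and
  all windows.
\end{lemma}

\begin{proof}
  Let $\pi_n=(P_1(n),\ldots,P_{4K}(n))\in\mathbb{T}^{4K}$ and
  $H=\lfloor N^{5K/d}\rfloor$. The Erd\H{o}s--Tur\'an--Koksma inequality
  \cite[Theorem~1.21]{drmotatichy} implies that, for every column $J$
  and every product of arcs $A\subset\mathbb{T}^{4K}$,
  \[
  \#\{\,n\in J:\pi_n\in A\,\}=\Leb(A)\#J+O\biggl(\frac NH+
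  \sum_{0<|h|\leq H}\Bigl|\sum_{n\in J}e^{2\pi\mathrm{i}h\cdot\pi_n}
  \Bigr|\biggr).
  \]
  Since $d$ is much larger than $K^{3/2}$, we have $H<q$. Hence, if
  $h=(h_1,0,\ldots,0)$, then $\lVert h_1\alpha\rVert\geq1/(2q)$, and the
  inner sum is at most $q\leq N^{1/2}$ in modulus. For any other $h$,
  let $h_j$ be the last non-zero coordinate. The coefficient of
  $x_{j-1}$ in $h\cdot\pi_n$ is $h_jn+h_{j-1}$, so the terms of the
  inner sum are orthogonal functions of $x$. The sum therefore exceeds
  $N^{3/4}$ in modulus with probability $O(N^{-1/2})$.

  Let $\mathscr{U}$ be the set where this happens for no $h$, column or
  window. There are $O(N^{20K^2/d})=O(N^{1/8})$ vectors $h$, so
  $\Leb(\mathscr{U})=1-o(1)$. For $x\in\mathscr{U}$,
  \begin{equation} \label{eq:discrepancy}
    \#\{\,n\in J:\pi_n\in A\,\}=\Leb(A)\#J+O(N^{-K/d}s_{4K}).
  \end{equation}

  Take the $n\in W$ for which $\pi_n$ lies in the open cube with centre
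  $(y_1,\ldots,y_{4K})$ and side $(1-1/t)\sigma$. They satisfy the third
  condition of admissibility, by \eqref{eq:variation}. By
  \eqref{eq:discrepancy}, we can keep $(1-o(1))s_{4K}$ of them and
  satisfy the second condition as well.

  It remains to show that only $o(s_{4K})$ of these $n$ are such that
  $n+l$ is also among them for some $1\leq l\leq L$. For such $n$ and
  $l$, we have $\lVert l\alpha\rVert<\sigma$, so that $l\geq l_0$, where
  $l_0\to\infty$ as $q\to\infty$. Writing $\pi_n=(\xi_1,\xi_2,\ldots)$,
  we also have
  \begin{equation} \label{eq:return}
    \Bigl\lVert l\xi_1+\binom l2\alpha\Bigr\rVert<\sigma,\qquad
    \Bigl\lVert l\xi_2+\binom l2\xi_1+\binom l3\alpha\Bigr\rVert<\sigma.
  \end{equation}
  Divide the cube into boxes by cutting each of its first two sides into
  $\lceil L^2\rceil$ equal parts. If \eqref{eq:return} holds at some
  point of a box, then it holds on the whole box with $3\sigma$ in place
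  of $\sigma$. In an arc of length $\sigma$, the solutions $\xi$ of
  $\lVert l\xi+\gamma\rVert<3\sigma$ have measure at most
  $6\sigma(\sigma+2/l)$, for any $\gamma$. Hence the boxes in question
  have total volume at most
  \[
  \sigma^{4K}\sum_{l_0\leq l\leq L}36\Bigl(\sigma+\frac2l\Bigr)^2=
  o(\sigma^{4K}),
  \]
  where we used that $L\sigma^2\to0$. By \eqref{eq:discrepancy}, they
  contain $\pi_n$ for at most $o(s_{4K})+O(\overline
  mL^4N^{-K/d}s_{4K})=o(s_{4K})$ values of $n\in W$.
\end{proof}

\subsection{Independence within a block}

\begin{lemma} \label{lem:independence}
  Let $4K<j\leq d$ and fix an atom of $\mathscr{F}_{t,j-1}$. Suppose
  that for each window $W_i$ in some subset of block $t$, we are given
  a non-negative function $\Psi_i$ of the phases $P_j(n)\bmod1$, $n\in
  S_{i,j-1}$. Suppose that $\Psi_i$ is a finite sum of bounded Borel
  functions, each depending on at most two phases. Then the average of
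  $\prod_i\Psi_i$ over the atom is at most
  \[
  3^{2K}\prod_i\E^*\Psi_i,
  \]
  where $\E^*$ denotes expectation for independent uniformly distributed
  phases.
\end{lemma}

\begin{proof}
  The uniform density on $[-\Delta/2,\Delta/2]$ is at most three times
  the probability density $\Delta\sin^2(\pi s/\Delta)/(\pi s)^2$, whose
  Fourier transform is $(1-\Delta|\xi|)_+$. Let $\mu$ be the product of
  such densities in the variables $x_1,\ldots,x_{2K}\in\mathbb{R}$,
  centred at the centre of the atom and with $\Delta=\Delta_{t,j-1,k}$.
  The other coordinates and the sets $S_{i,j-1}$ are kept fixed.

  Let $A$ be a set with at most two elements from each $S_{i,j-1}$. It
  is enough to prove that the phases $P_j(n)$, $n\in A$, are independent
  and uniform under $\mu$, since we may then expand $\prod_i\Psi_i$. If
  they are not, then there are integers $h_n$, not all zero, such that
  \[
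  \biggl|\sum_{n\in A}h_n\binom n{j-k}\biggr|N^{-(j-k)}\leq
  2N^{-1+5/(4d)},\qquad1\leq k\leq2K.
  \]
  Put $\psi(n)=\binom n{j-2K}N^{-(j-2K)}\asymp1$. Then $\binom
  n{j-k}N^{-(j-k)}=\psi(n)R_k(n/N)$, where $R_k$ is a polynomial of
  degree $2K-k$ whose coefficients are $O(1)$ and whose leading
  coefficient is $\asymp1$. Hence
  \[
  \sum_{n\in A}h_n\psi(n)R(n/N)=O(N^{-1+5/(4d)})
  \]
  for every polynomial $R$ of degree less than $2K$ with coefficients
  $O(1)$.

  Choose $n_0$ with $h_{n_0}\neq0$, and let $R(u)=\prod_{n\in
    A\setminus\{n_0\}}(u-n/N)$. Different windows are at distance at
  least $N/K^2$, and two elements of $S_{i,j-1}$ differ by more than
  $L$. The left-hand side is therefore at least a constant times
  $L/N=N^{-1+3/(2d)}$ in modulus. This is a contradiction.
\end{proof}

\subsection{The remaining coordinates}

\begin{lemma} \label{lem:statistics}
  For every window and every $4K<j\leq d$ there is a function
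  $\Psi_{i,j}$ as in Lemma~\ref{lem:independence}, determined by the set
  $S_{j-1}$, such that
  \[
  \E^*\Psi_{i,j}\leq N^{-(d+1-j)/(400d)}
  \]
  and the following holds. Suppose that $\Psi_{i,j}(x')<1$ for some $x'$
  in the atom of $\mathscr{F}_{t,j+1}$ that contains $x$. If $j<d$, then
  at $x$ we have
  \[
  \frac{\#S_j}{s_j}\geq\frac{\#S_{j-1}}{s_{j-1}}-o(1),
  \]
  and if $j=d$, then the top square containing $z(x)$ is good.
\end{lemma}

\begin{proof}
  We write $m=\overline m$. Suppose first that $j<d$. Let
  $\sigma'=(1-1/t)\sigma$, and for a column $J$, let $H_J$ be the number
  of $n\in S_{j-1}\cap J$ with $\lVert P_j(n)-y_j\rVert<\sigma'/2$. Put
  \[
  \Psi_{i,j}=\frac{2mt^2}{s_j^2}\sum_J(H_J-\E^*H_J)^2 .
  \]
  Then $\E^*\Psi_{i,j}\leq2mt^2/s_j$, which is small enough by
  \eqref{eq:sj} and \eqref{eq:top}.

  From each column, keep $\min\{H_J,\lfloor\sigma^j\#J\rfloor\}$ of the
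  integers counted by $H_J$ at $x'$. By \eqref{eq:variation}, this gives
  a set which is $j$-admissible at $x$. Since $\E^*H_J\leq\sigma^j\#J$
  and $\Psi_{i,j}(x')<1$, the Cauchy--Schwarz inequality shows that the
  set has at least $\sigma'\#S_{j-1}-s_j/t-2m$ elements. This proves the
  statement for $j<d$.

  Suppose now that $j=d$. Let $\rho=m/M=o(1)$ and $r=m^{-1/3}$, and put
  $\tilde X=X_{z(x),\rho}$. By \eqref{eq:lines}, $\tilde X$ is a
  function of the phases $P_d(n)$, and each $n\in S_{d-1}$ contributes
  at most one atom. For a uniform phase, the expected mass that $n$ puts
  in a vertical interval of length $s$ is $\rho s$. For a cell $\Gamma$,
  let $\Gamma^-$ be the cell with a margin of height $1/m$ removed at
  the top and at the bottom. Define
  \[
  \Theta=\sum_\Gamma\bigl(\tilde X(\Gamma^-)-\E^*\tilde
  X(\Gamma^-)\bigr)^2,\qquad
  I^*=\sum_{\substack{p\neq p'\\|u-u'|\leq r}}
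  \frac{\tilde X(p)\tilde X(p')}{\max\{|p-p'|,1/m\}^{3/2}},
  \]
  and let $\Xi$ be the number of ordered pairs of distinct atoms at
  distance at most $1/m$. Every column contains at most $M/m$ elements
  of $S_{d-1}$. Therefore
  \begin{align*}
    \E^*\Theta&\leq\Lambda(\Omega)\leq20m,\\
    \E^*\Xi&=O\Bigl(\frac{M^2}m\cdot\frac{\rho^2}m\Bigr)=O(1),\\
    \E^*I^*&\leq C\rho^2\sum_{\substack{n\neq n'\\|u_n-u_{n'}|\leq r}}
    \max\{|u_n-u_{n'}|,1/m\}^{-1/2}\leq Cm^2r^{1/2}=Cm^{11/6}.
  \end{align*}
  Hence the function
  \[
  \Psi_{i,d}=320\,r^{-2}m^{-23/12}\Theta+4m^{-23/24}\bigl(\Xi+
  3m^{-11/12}I^*\bigr)
  \]
  satisfies $\E^*\Psi_{i,d}=O(m^{-1/24})$, which is at most
  $N^{-1/(400d)}$ by \eqref{eq:top}.

  Assume that $\Psi_{i,d}(x')<1$. At $x'$, select the atoms that lie in
  some $\Gamma^-$ and have no other atom within distance $1/m$. When we
  pass from $x'$ to $x$, the set $S_{d-1}$ does not change, and by
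  \eqref{eq:variation} the atoms move vertically by $O(1/N)$, which is
  less than $1/(4m)$. Hence they stay in their cells, and their
  distances are at most halved. They form a measure $Y\leq
  X_{z(x),\rho}$ with
  \[
  I(Y)\leq3I^*,\qquad D(Y)\leq(20r^{-2}\Theta)^{1/2}+\Xi+40m^{1/3},
  \]
  where the right-hand sides are evaluated at $x'$, and the last term
  accounts for the margins. It follows that $D(Y)+m^{-11/12}I(Y)\leq
  m^{23/24}$.
\end{proof}

\subsection{Most windows are sound}

\begin{lemma} \label{lem:sound}
  For every $y$ there is a Borel set $\mathscr{E}$ with
  $\Leb(\mathscr{E})\leq e^{-c_0t_2}$, such that at every
  $x\in\mathscr{U}\setminus\mathscr{E}$, at most $Ct_2\sqrt K\log d$
  windows are not sound.
\end{lemma}

\begin{proof}
  Let $\mathscr{B}_{i,j}$ be the union of those atoms of
  $\mathscr{F}_{t,j+1}$ on which $\Psi_{i,j}\geq1$ almost everywhere.
  This set belongs to $\mathscr{F}_{t,j+1}$, and its indicator function
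  is at most $\Psi_{i,j}$ almost everywhere. By
  Lemmata~\ref{lem:base} and \ref{lem:statistics}, the window $W_i$ is
  sound at every $x\in\mathscr{U}$ which lies in none of the sets
  $\mathscr{B}_{i,j}$, $4K<j\leq d$.

  Fix $j$ and let $g_j=\lceil8t_2/j\rceil$. If $t'\geq t+g_j$, then
  \[
  \mathscr{F}_{t,j+1}\subset\mathscr{F}_{t',j-1},
  \]
  because $(t'-t)(j-1-k)\geq g_jj/4\geq2t$ for all $k\leq2K$. Divide the
  blocks into residue classes modulo $g_j$. A class contains at most $d$
  blocks. Consider any
  \[
  f_j=\biggl\lceil\frac{400(c_0+1)d\sqrt K}{d+1-j}\biggr\rceil
  \]
  windows that belong to one class. We apply
  Lemma~\ref{lem:independence} to one block at a time, starting with the
  last. This shows that the intersection of the corresponding sets
  $\mathscr{B}_{i,j}$ has measure at most
  \[
  3^{2Kd}\exp\Bigl(-f_jt_1\frac{d+1-j}{400d}\Bigr)=
  O\bigl(e^{-(c_0+1)t_2}\bigr).
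  \]
  Let $\mathscr{E}$ be the union of these intersections over all $j$,
  all classes and all choices of windows. There are $O(t_2)$ of them, so
  $\Leb(\mathscr{E})\leq e^{-c_0t_2}$. If $x\notin\mathscr{E}$, then the
  number of pairs $(i,j)$ with $x\in\mathscr{B}_{i,j}$ is at most
  \[
  \sum_jg_jf_j\leq Ct_2\sqrt K\sum_{j=1}^d\frac d{j(d+1-j)}\leq
  Ct_2\sqrt K\log d. \qedhere
  \]
\end{proof}

\subsection{A renewal inequality}

We now fix $y$, $\zeta$ and $x_3,\ldots,x_d$, and integrate over
$(x_1,x_2)\in[0,1)^2$.

The \emph{fine squares} of $W_i$ are the squares of this window whose
side in the direction $x_2$ is the largest power of two not exceeding
$\sigma_i/(8Kb_{\max W_i})$. They are smaller than the top squares. For
$n\in W_i$, the function $P_d(n)$ varies by at most $\sigma_i/(2K)$ on a
fine square. We say that $W_i$ \emph{scores} at $x$ if there is an
$n\in S_{i,d-1}$ such that $\lVert P_d(n)-y_d\rVert<\sigma_i/2$ on the
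whole fine square containing $(x_1,x_2)$. In this case $T^n(x)\in
B(y,r_n(c))$.

Let $\delta=(1-1/K)\sigma_i$, so that $\delta M\leq8c_0$. By
\eqref{eq:lines}, the window scores whenever $z(x)$ lies in one of the
strips of Lemma~\ref{lem:strips}. Consider a good square of size $m_0$
on which the window is sound. We have $m_0^{-1/24}\leq K^{-2}$, and we
may take $\eta=C/K$. By Lemma~\ref{lem:strips} and \eqref{eq:sj}, the
window scores on a proportion at least $c/K-C_1/K^2$ of this square,
where $C_1$ depends only on $c_0$. Put
\[
\lambda=(1-\zeta)\Bigl(\frac cK-\frac{C_1}{K^2}\Bigr)_+,
\]
and
\[
\chi_i=\begin{cases}
  \zeta&\text{if $W_i$ is sound and scores,}\\
  1&\text{if $W_i$ is sound and does not score,}\\
  1-\lambda&\text{if $W_i$ is not sound.}
\end{cases}
\]
The function $\chi_i$ is constant on the fine squares of $W_i$. Its
average over a square of size $m_0$ is at most $1-\lambda$, unless the
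window is sound and the square is not good.

We claim that if $i'\leq i-4^k$, then $\chi_{i'}$ is constant on the
squares of $W_i$ of size $m_k$. Because of the gaps between the windows,
\[
\frac{b_{\min W_i}}{b_{\max W_{i'}}}\geq
\exp\Bigl(4^k\frac{d-2}{K^2}\Bigr)\geq(16Km_0)^{4^k}\geq16Km_k,
\]
since $d$ is large. Hence the side of such a square in the direction
$x_2$ is
\[
\frac{m_k}{MG}\leq\frac{m_k\sigma_i}{b_{\min W_i}}\leq
\frac{\sigma_{i'}}{16Kb_{\max W_{i'}}},
\]
which is smaller than that of a fine square of $W_{i'}$. The same then
holds in the direction $x_1$, since $V$ does not decrease with $i$. All
the rectangles are dyadic, so the claim follows.

Let $i_0=Kt_1-1$. Put
\[
p_i=\iint\prod_{i_0<i'\leq i}\chi_{i'}\,\mathrm{d}x_1\mathrm{d}x_2
\]
for $i>i_0$, and $p_i=1$ for $i\leq i_0$. Suppose that $W_i$ is sound at
$x$, but that the square of size $m_0$ containing $z(x)$ is not good.
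Since the top square is good, there is a $k\geq1$ with $m_k\leq\overline
m$ such that the square of size $m_k$ containing $z(x)$ is good, while
that of size $m_{k-1}$ is not. On the set where this happens, we discard
the factors $\chi_{i'}\leq1$ with $i'>i-4^k$, and use the claim together
with Lemma~\ref{lem:zoom}. This gives
\begin{equation} \label{eq:renewal}
  p_i\leq(1-\lambda)p_{i-1}+\lambda\sum_{k=1}^\infty
  Cm_{k-1}^{-1/24}\,p_{i-4^k}.
\end{equation}
Let $\theta=1-\lambda(1-1/K)$, which is at least $1/2$. Since
\[
\sum_{k=1}^\infty Cm_{k-1}^{-1/24}2^{4^k}\leq C\sum_{k=1}^\infty
\Bigl(\frac{16}{K^2}\Bigr)^{4^{k-1}}\leq\frac1K,
\]
it follows from \eqref{eq:renewal} by induction that
$p_i\leq\theta^{i-i_0}$ for all $i$.

We can now finish the proof. There are $K(t_2-t_1)$ windows, and each
window that scores contributes to $\mathscr{N}_c(x,y,e^{t_2})$. By
Lemma~\ref{lem:sound}, for $x\in\mathscr{U}\setminus\mathscr{E}$,
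\[
\zeta^{\mathscr{N}_c(x,y,e^{t_2})}\leq(1-\lambda)^{-Ct_2\sqrt K\log d}
\prod_i\chi_i .
\]
We integrate, first over $x_1$ and $x_2$ and then over the other
coordinates. As $\lambda\leq c_0/K$ and $t_1\leq2t_2/\sqrt K$, we obtain
\[
\int_{\mathscr{U}}\zeta^{\mathscr{N}_c(x,y,e^{t_2})}\,\mathrm{d}x\leq
\exp\Bigl(-c(1-\zeta)t_2+C\frac{\log d}{\sqrt K}t_2\Bigr)+e^{-c_0t_2}.
\]
If $d$ is large, then $C\log d/\sqrt K\leq\frac14d^{-1/7}$. Letting $q$
run through the large denominators of the convergents of $\alpha$, and
letting $N_k$ and $\mathscr{U}_k$ be the corresponding $e^{t_2}$ and
$\mathscr{U}$, we get Lemma~\ref{lem:main}. \qed

\section{Proofs of the results on covering} \label{sec:theorems}

\begin{proof}[Proof of Theorem~\ref{the:dimension}]
  Write $\varepsilon=d^{-1/7}$ and $\Phi=\Phi_c(\beta)$. Choose
  $\beta<\beta'<c'<c$ such that
  $\Phi_{c'}(\beta')>\Phi-\varepsilon/4$, and apply
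  Lemma~\ref{lem:main} with $c'$. By passing to a subsequence, we may
  assume that $1-\Leb(\mathscr{U}_k)$ and $N_k^{-\varepsilon/8}$ are
  summable.

  Partition the torus into $O(N_k)$ cubes of diameter at most
  \[
  \tfrac12\bigl(c^{1/d}-(c')^{1/d}\bigr)N_k^{-1/d}.
  \]
  If $y$ belongs to a cube with centre $y'$, then
  $\mathscr{N}_c(x,y,N_k)\geq\mathscr{N}_{c'}(x,y',N_k)$. Call the cube
  \emph{poor} if $\mathscr{N}_{c'}(x,y',N_k)\leq\beta'\log N_k$. By
  Markov's inequality with $\zeta=\beta'/c'$, the set of
  $x\in\mathscr{U}_k$ for which a given cube is poor has measure at most
  \[
  \zeta^{-\beta'\log N_k}N_k^{-c'(1-\zeta)+\varepsilon/2}=
  N_k^{-\Phi_{c'}(\beta')+\varepsilon/2}\leq
  N_k^{-\Phi+3\varepsilon/4}.
  \]
  By Markov's inequality once more and the Borel--Cantelli lemma, for
  almost every $x$ there are at most $N_k^{1-\Phi+7\varepsilon/8}$ poor
  cubes when $k$ is large.

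  Every point of $F_{c,\beta}(x)$ lies in a poor cube for all large $k$.
  If $\Phi\geq1+\varepsilon$, then eventually there are no poor cubes,
  and the set is empty. Otherwise, $F_{c,\beta}(x)$ is a countable union
  of sets, each of which is covered by the poor cubes for all large $k$.
  Its dimension is therefore at most $d(1-\Phi+\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:cover}]
  By monotonicity, it is enough to consider $c=1+d^{-1/7}$.
  Theorem~\ref{the:dimension}, with $c_0=2$ and $\beta=0$, shows that
  $F_{c,0}(x)$ is empty for almost every $x$. This set contains the
  complement of $E(x,r_n(c))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polynomial}]
  Take $\alpha=d!\,a_d$. Then $P_d$ has leading coefficient $a_d$, and
  its other coefficients are an invertible affine function of
  $x\in\mathbb{R}^d$. The constant term can be absorbed into the numbers
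  $y_i$. For $0\leq i<d$, we have
  \[
  P_d(n+i)=\sum_{l=0}^i\binom ilP_{d-l}(n).
  \]
  Hence $(P_d(n),\ldots,P_d(n+d-1))$ is the image of $T^n(x)$ under an
  automorphism of the torus with Lipschitz constant $2^{d-1}$. The
  corollary now follows from Theorem~\ref{the:cover} with $c=2$.
\end{proof}

\end{document}
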